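\documentclass[amsmath,amssymb,preprint]{revtex4}

\newcommand{\omb}{\omega_\text{b}}
\newcommand{\gc}{\gamma_\text{c}}
\newcommand{\nc}{\nu_\text{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}

\title{Phase space of the generalized Langevin equation with long memory and anharmonic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system that has obeyed the generalized Langevin equation since the infinite past has been thought to possess a larger phase space than one that was prepared at a finite time. It will be shown that long memory reverses this relation. The analysis covers bounded friction kernels with a completely monotone tail, including power laws, and it assumes nothing about the past except that the friction force exists. On a parabolic barrier, a completely monotone kernel never yields more than three dimensions, and it yields exactly one if it decays more slowly than every exponential. For noisy motion on an arbitrarily anharmonic barrier whose curvature exceeds an explicit threshold, the present position determines the entire history. The phase plane of a system prepared at a finite time collapses onto this smaller phase space, with a thickness bounded by a multiple of the friction kernel. The threshold is optimal for every kernel in two or more degrees of freedom, and in the limit of long memory times in one.
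\end{abstract}
\maketitle

\section{Introduction}

The surroundings of a reacting molecule often relax no faster than the reaction proceeds. The standard model for this situation is the generalized Langevin equation (GLE), in which the friction depends on earlier velocities through a kernel $\gamma(t)$ \cite{Haenggi90,Zwanzig01}. In complex fluids this kernel is a broad superposition of relaxation processes, and it may decay as slowly as a power of time.

A geometric theory of reactions must begin by identifying the states of such a system. The answer depends on whether the system is prepared at a time $t_0$, so that it obeys the finite-time GLE
\begin{equation}
\label{fin}
\ddot q=f(t,q)-\int_{t_0}^t\gamma(t-t')\,\dot q(t')\,dt'+\xi(t),
\end{equation}
or has always obeyed the infinite-time GLE
\begin{equation}
\label{inf}
\ddot q=f(t,q)-\int_{-\infty}^t\gamma(t-t')\,\dot q(t')\,dt'+\xi(t).
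\end{equation}
Here $q\in\mathbb R^d$, the force $f=-\nabla V$ derives from a potential that may depend on time, the kernel is scalar, and $\xi$ is a fixed realization of the noise.

Bartsch \cite{Bartsch09} compared these equations for $d=1$. As in Ref.~\cite{Bartsch05}, a state of Eq.~\eqref{inf} was taken to be a past trajectory that itself satisfies the equation. Using the extended phase space of Martens \cite{Martens02}, he concluded that on a parabolic barrier Eq.~\eqref{inf} has one dimension for each root of the Grote-Hynes equation \cite{Grote80}, and always more than two. The states of Eq.~\eqref{fin} then form a moving plane within that space. General kernels and anharmonic barriers were discussed qualitatively. Anharmonic barriers were later treated by perturbation theory in the same extended space, for an exponential kernel \cite{Revuelta16,Bartsch16}. Power-law kernels have been studied in infinite-dimensional spaces, with the aim of finding stationary distributions \cite{GlattHoltz18,Herzog21}.

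The purpose of this paper is to determine the phase space, with the same notion of state, for a wide class of kernels and without perturbation theory. The count of Ref.~\cite{Bartsch09} turns out to need a correction, because it includes modes for which the friction integral diverges. Discarding these modes is easy. The substance of the problem is to show that no other past trajectories take their place, for instance trajectories built from the continuum of slow relaxation rates in a power-law kernel. We will prove this for every parabolic barrier. For anharmonic barriers with noise we will find a curvature threshold above which Eq.~\eqref{inf} has a phase space of dimension $d$, half that of Eq.~\eqref{fin}.

The closest mathematical precedents are the inertial manifolds of delay equations. These were obtained for small delays by Ryabov, Driver and Chicone \cite{Driver68,Chicone03}, and more generally from spectral gaps \cite{Buza25} or from frequency conditions that go back to the circle criterion of control theory and to R.~A.~Smith (see \cite{Anikushin20}). Our threshold is a frequency condition of that kind. For infinite delay there are local invariant manifolds in exponentially weighted spaces \cite{Matsunaga12}, and a classical linear theory in weighted spaces \cite{Gripenberg90}. These constructions describe solutions that obey a prescribed bound in the past. A phase space must contain all solutions. We therefore have to work on the boundary of the half-plane in which the Laplace transform of the kernel converges, and this will be done with weights taken from renewal theory.

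Section~\ref{sec:def} specifies the kernels and the phase space. Section~\ref{sec:lin} solves the parabolic case. Sections~\ref{sec:energy} and~\ref{sec:loss} derive a bound on the influence of the remote past. In Section~\ref{sec:phase} this bound is used to construct both phase spaces for anharmonic barriers with noise. Section~\ref{sec:sharp} examines the optimality of the results, and Section~\ref{sec:ex} gives examples.

\section{Friction kernels and histories}
\label{sec:def}

We consider kernels of the form
\begin{equation}
\label{kernel}
\gamma(t)=\gc(t)+g(t),\qquad \gc(t)=\int e^{-xt}\rho(dx),
\end{equation}
where $\rho$ is a nonzero finite positive measure on $(0,\infty)$. The slowest relaxation rate is $\sigma=\inf\operatorname{supp}\rho\ge0$. The function $g$ is continuously differentiable and satisfies $|g|+|\dot g|\le Ce^{-\sigma_1t}$ for some $\sigma_1>\sigma$. It can describe a Gaussian or oscillatory behavior at short times. If $g=0$, the kernel is called completely monotone. Positive sums of exponentials are of this type, and so are stretched exponentials and the power laws $(1+t/\tau)^{-\alpha}$, which have $\sigma=0$.

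Put $\gamma_0=\gamma(0)$, $\nu=-\dot\gamma$ and $\nc=-\dot\gamma_\text{c}$. Both $\nu$ and $\nc$ are integrable. The function $\nc$ is log-convex, and its decay rate $-\dot\nu_\text{c}/\nc$ decreases to $\sigma$. Consequently $\nu/\nc\to1$ and $\gamma/\gc\to1$ as $t\to\infty$.

We write the friction force as
\begin{equation}
\label{fric}
\int_{-\infty}^t\gamma(t-t')\dot q(t')\,dt'=\gamma_0q(t)-(\nu*q)(t),
\qquad (\nu*q)(t)=\int_0^\infty\nu(r)q(t-r)\,dr.
\end{equation}
By Fubini's theorem, whenever the left side converges absolutely, so does the right side, and the two agree. The right side is more general, since it also exists for bounded trajectories when $\gamma$ is not integrable. We adopt it as the definition.

A \emph{history} ending at time $T$ is a function on $(-\infty,T]$ with locally absolutely continuous derivative that satisfies
\begin{equation}
\label{adm}
\int_0^\infty|\nu(r)|\,|q(T-r)|\,dr<\infty
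\end{equation}
and solves Eq.~\eqref{inf} almost everywhere. Condition~\eqref{adm} says only that the friction force exists at time $T$, and it implies the same at all earlier times. The phase space $\mathcal M(T)$ is the set of all histories. Convergence in it means locally uniform convergence of $q$ and $\dot q$.

A solution of Eq.~\eqref{fin} will be continued to $t<t_0$ by the constant $q(t_0)$. Its friction force is then also given by Eq.~\eqref{fric}. The solutions that exist on $[t_0,T]$ form the finite-time phase space $\Sigma(T)$.

Laplace transforms are denoted by a hat. The Grote-Hynes function
\begin{equation}
\label{Phi}
\Phi(s)=s^2+s\hat\gamma(s)=s^2+\gamma_0-\hat\nu(s),\qquad
\hat\nu(s)=\int\frac{x\,\rho(dx)}{s+x}-\int_0^\infty e^{-sr}\dot g(r)\,dr,
\end{equation}
is analytic in the region $\Omega=\{\re s>-\sigma_1\}\setminus(-\infty,-\sigma]$.

\section{Solution of the infinite-time GLE on a parabolic barrier}
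\label{sec:lin}

In this section $d=1$, $\xi=0$ and $f=aq$ with $a=\omb^2>0$. We may take $T=0$.

\begin{result}
\label{res:lin}
The phase space has a finite dimension $N\ge1$. It is spanned by the real and imaginary parts of those functions $t^je^{st}$ for which
\begin{equation}
\label{modes}
\int_0^\infty r^je^{-r\re s}|\nu(r)|\,dr<\infty
\end{equation}
and $\Phi-a$ vanishes at $s$ together with its first $j$ derivatives, taken under the integral sign. If $g=0$, then $N\le3$. If $\sigma=0$ and $\gamma(|t|)$ is positive definite with $\re\hat\gamma(i\omega)>0$ for all $\omega\ne0$, then $N=1$.
\end{result}

The last positivity condition states that the bath has modes at all frequencies. It is automatic for $g=0$.

Let $q$ be a history. By Eq.~\eqref{adm}, the transform of its past,
\begin{equation*}
Q(s)=\int_0^\infty e^{sr}q(-r)\,dr,
\end{equation*}
is analytic for $\re s<-\sigma$. We will show that $Q$ is rational.

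For $\beta>\sigma$ and $r\ge1$ we have $\int_0^re^{-\beta(r-r')}|\nu(r')|\,dr'\le C_\beta\,\nc(r)$, because the decay rate of $\nc$ tends to $\sigma$. Hence $e^{\beta t}(|\nu|*|q|)$ is integrable over $t<0$. By the GLE the same holds for $e^{\beta t}\ddot q$, and therefore for $e^{\beta t}\dot q$. The equation can thus be transformed term by term. For $s\in\Omega$,
\begin{align*}
\int_0^re^{s(r-r')}\nu(r')\,dr'&=\hat\nu(s)e^{sr}-n(s,r),\\
n(s,r)&=\int\frac{xe^{-xr}}{s+x}\,\rho(dx)-\int_0^\infty e^{-sr'}\dot g(r+r')\,dr'.
\end{align*}
For $s\in\Omega$ with $\re s<-\sigma$ we obtain
\begin{equation}
\label{Qeq}
[\Phi(s)-a]\,Q(s)=-\dot q(0)-sq(0)-H(s),\qquad H(s)=\int_0^\infty n(s,r)q(-r)\,dr.
\end{equation}
Fix $\sigma_2\in(\sigma,\sigma_1)$. Condition~\eqref{adm} makes $H$ analytic in $\Omega$, with
\begin{equation}
\label{Hbound}
|H(s)|\le C+\frac{C}{\operatorname{dist}(s,(-\infty,-\sigma])}\qquad\text{for }\re s\ge-\sigma_2.
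\end{equation}
Equation~\eqref{Qeq} therefore continues $Q$ meromorphically to the whole plane, except for the single point $s=-\sigma$.

To examine that point, put $\zeta=s+\sigma$ and write
\begin{equation}
\label{Fform}
F(\zeta)=\Phi(s)-a=B(\zeta)-\int\frac{\mu(dy)}{\zeta+y}.
\end{equation}
Here $B$ is analytic near zero and real on the real axis, and $\mu$ is a finite positive measure on $[0,1]$ whose support contains zero. We claim that, sufficiently close to the origin, any function of this form has no positive zeros and satisfies $|F(\zeta)|\ge c|\im\zeta|^M$ for some $c,M>0$.

With $I(\zeta)=\int|\zeta+y|^{-2}\mu(dy)$ we have $\im F=[I(\zeta)+O(1)]\im\zeta$. Suppose first that $\int y^{-2}\mu(dy)=\infty$. Then $I\to\infty$ as $\zeta\to0$ by Fatou's lemma. It follows that $|F|\ge|\im\zeta|$, and that $F'>0$ for small positive $\zeta$, which proves the claim.

If the integral is finite, choose $K>\int y^{-2}\mu(dy)$ so large that $I>K$ implies $|F|\ge|\im\zeta|$. The remaining set $I\le K$ includes the positive axis. On this set $1/(\zeta+y)$ is bounded in $L^2(\mu)$ and hence converges weakly to $1/y$, so that
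\begin{equation*}
F(\zeta)=\Big[B(0)-\int\frac{\mu(dy)}{y}\Big]+\Big[B'(0)+\int\frac{\mu(dy)}{y^2}\Big]\zeta+o(\zeta).
\end{equation*}
The claim follows unless both brackets vanish. In that case $F/\zeta^2$ again has the form~\eqref{Fform}, with the measure $y^{-2}\mu(dy)$, and we repeat the argument. The repetition must end. Otherwise the Taylor coefficients of $B$ would have the absolute values $\int y^{-j-1}\mu(dy)$, which grow faster than any exponential in $j$.

It follows that $Q$ is analytic in a punctured neighborhood of $-\sigma$, where it obeys $|Q|\le C|\im\zeta|^{-M-1}$. The subharmonic function $\log|Q|$ is at most its average over the disc of radius $|\zeta|/2$ about $\zeta$. This improves the bound to $C|\zeta|^{-M-1}$, so the singularity is at worst a pole.

In the half-plane $\re s\ge-\sigma_2$ we have $\Phi=s^2+O(1)$ for large $|s|$, and Eqs.~\eqref{Qeq} and~\eqref{Hbound} give $Q=O(1/s)$. In the complementary half-plane $Q$ is bounded. Thus $Q$ is rational and vanishes at infinity. Its poles lie in a finite set, and neither this set nor the bound on their orders depends on $q$. The histories therefore form a finite-dimensional space of exponential polynomials. This space is invariant under $q(t)\mapsto q(t-h)$ for $h>0$, hence under differentiation, and so its complexification is spanned by monomials $t^je^{st}$. Substitution in Eqs.~\eqref{adm} and~\eqref{inf} gives the stated conditions. There is a positive root $\lambda$ of $\Phi=a$, because $\Phi(0)=0$ and $\Phi(s)\to\infty$ as $s\to\infty$.

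Now let $g=0$, and suppose that $N\ge4$. We can then select four of the admitted roots $s_1,\dots,s_4$, counted with multiplicity, so that the selection is invariant under complex conjugation. The third divided difference of $\Phi-a$ at these points vanishes. By Eq.~\eqref{Phi} it equals
\begin{equation*}
\int\frac{x\,\rho(dx)}{(s_1+x)(s_2+x)(s_3+x)(s_4+x)},
\end{equation*}
where Eq.~\eqref{modes} ensures convergence if $-\sigma$ is among the roots. Each real root and each conjugate pair contributes a factor that is positive $\rho$-almost everywhere. The integral is positive, a contradiction. (Bounds on the number of nonreal roots of related equations were obtained by Eremenko and Ivanov \cite{Eremenko11}.)

Finally, let $\sigma=0$, so that only roots with $\re s\ge0$ are admitted. There are none on the imaginary axis, since $\Phi(0)=0$ and $\im\Phi(i\omega)=\omega\re\hat\gamma(i\omega)$. Bochner's theorem gives $\gamma(t)=\int\cos\omega t\,\chi(d\omega)$ with a positive measure $\chi$. For $\re s>0$ this yields
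\begin{equation*}
\Phi(s)=s^2+\int\frac{s^2}{s^2+\omega^2}\,\chi(d\omega).
\end{equation*}
Hence $\im\Phi$ is a positive multiple of $\im s^2$, and $\Phi'>0$ on the positive axis. The only admitted root is the simple Grote-Hynes frequency $\lambda$. This completes the proof of Result~\ref{res:lin}.

\section{Weighted energy inequalities}
\label{sec:energy}

We now allow any dimension $d$ and an anharmonic potential. We assume that $f$ and $\partial f/\partial q$ are continuous, that $f(t,q)$ is bounded in $t$ for each fixed $q$, and that everywhere
\begin{equation}
\label{curv}
-\nabla^2V\ge a>a_*,\qquad a_*=\sup_{\omega\ne0}\re\Phi(-\sigma+i\omega),
\end{equation}
where $\nabla^2V$ is the Hessian matrix. No upper bound on $-\nabla^2V$ is required. For $g=0$,
\begin{equation}
\label{astar}
a_*=\sup_{\omega\neq0}\Big[\sigma^2+\gamma_0-\omega^2-\int\frac{x(x-\sigma)}{(x-\sigma)^2+\omega^2}\,\rho(dx)\Big]\le\sigma^2+\gamma_0.
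\end{equation}

The difference $u$ of two trajectories that are driven by the same noise satisfies
\begin{equation}
\label{Adef}
Au\equiv-\ddot u+[c(t)-\gamma_0]u+\nu*u=0,
\end{equation}
where $c(t)$ is the average of $-\nabla^2V$ over the segment that joins the two positions. In this section and the next, $c(t)\ge a$ is an arbitrary continuous symmetric matrix function. The constants $C$ and $\eta$ depend only on $\gamma$ and $a$.

We work on an interval $(t_0,T)$ and write $\langle\cdot,\cdot\rangle$ for the integral of the scalar product over it, with $\ddot u$ understood in the weak sense. The space $H_0^1$ consists of the functions with square-integrable derivative that vanish at both ends. They are continued by zero outside the interval.

For $0<2\epsilon<\delta<\sigma_1-\sigma$, split the kernel as $\nu=k+\nu_1+\nu_2$, where
\begin{equation*}
k(t)=\int_{x\le\sigma+\epsilon}xe^{-xt}\rho(dx),\qquad
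\nu_1(t)=\int_{\sigma+\epsilon<x\le\sigma+\delta}xe^{-xt}\rho(dx).
\end{equation*}
A positive $C^1$ function $m$ on $[t_0,T]$ will be called a weight if $\theta=\dot m/(2m)$ satisfies $|\theta-\sigma|\le\epsilon$. Put $\|u\|_m^2=\int m(|u|^2+|\dot u|^2)\,dt$. For $u\in H_0^1$ this norm is uniformly equivalent to the $H^1(\mathbb R)$ norm of $v=\sqrt m\,u$. In particular,
\begin{equation}
\label{sob}
\sup_t\sqrt{m(t)}\,|u(t)|\le C\|u\|_m.
\end{equation}
We will show that $\delta$, $\epsilon$ and $\eta>0$ can be chosen so that, for every weight and every $u\in H_0^1$,
\begin{equation}
\label{coer}
\langle Au,mu\rangle\ge\eta\|u\|_m^2+\langle k*u,mu\rangle .
\end{equation}

The continuous functions
\begin{equation*}
R_\delta(\omega)=a+\omega^2-\sigma^2-\gamma_0+\re\hat\nu_2(-\sigma+i\omega)
\end{equation*}
increase as $\delta\downarrow0$, and they are all bounded below by $\omega^2-C$. For $\omega\ne0$ their limit is $a-\re\Phi(-\sigma+i\omega)\ge a-a_*$. By monotone convergence, the limit is at least $a-a_*$ at $\omega=0$ as well. The increasing open sets $\{R_\delta>0\}$ thus cover the real line. By compactness we can fix $\delta$ such that $R_\delta\ge2\eta_1(1+\omega^2)$ for some $\eta_1>0$.

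Now $\dot u\cdot\frac{d}{dt}(mu)=|\dot v|^2-\theta^2|v|^2$, and
\begin{equation*}
\langle\nu_2*u,mu\rangle=\iint_{t'<t}\nu_2(t-t')\exp\Big(\int_{t'}^t\theta\Big)\,v(t)\cdot v(t')\,dt'dt.
\end{equation*}
If $\theta$ is replaced by $\sigma$ in these two expressions, the total error is at most
\begin{equation*}
\Big[\epsilon(2\sigma+\epsilon)+\int_0^\infty|\nu_2(r)|e^{\sigma r}(e^{\epsilon r}-1)\,dr\Big]\int|v|^2dt.
\end{equation*}
Fix $\epsilon$ so that the bracket is less than $\eta_1$. By $c\ge a$ and Plancherel's theorem, the local terms of $A$ together with $\nu_2$ then contribute at least $\eta_1\int(|v|^2+|\dot v|^2)\,dt$. The contribution of $\nu_1$ is nonnegative. Indeed, the function $y=xe^{-xt}*u$ satisfies $u=y+\dot y/x$, so that for $x>\sigma+\epsilon$
\begin{equation*}
\langle y,mu\rangle=\frac{m(T)|y(T)|^2}{2x}+\int m\Big(1-\frac\theta x\Big)|y|^2dt\ge0.
\end{equation*}
This proves Eq.~\eqref{coer}.

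It remains to control the slow kernel $k$. Every positive, continuous, nonincreasing, log-convex function $k$ on $[0,\infty)$ satisfies
\begin{equation}
\label{R1}
\iint_{0<t'<t<S}k(S-t)k(t-t')\,\phi(t)\cdot\phi(t')\,dt'dt\ge0
\end{equation}
and
\begin{multline}
\label{R2}
\iint_{0<t'<t<S}k(S-t)k(t-t')k(t')\,\phi(t)\cdot\phi(t')\,dt'dt\\
+z\cdot\int_0^Sk(S-t)k(t)\phi(t)\,dt\ge-\tfrac12k(S)|z|^2
\end{multline}
for all continuous $\phi:[0,S]\to\mathbb R^d$ and all $z\in\mathbb R^d$. For the pure powers $k=t^{-\alpha}$ and $z=0$, both inequalities were found by Quan, Tang and Yang \cite{Quan20} by a different method.

We derive them from Kaluza's theorem \cite{Kaluza28,Kingman72}. It states that a log-convex sequence with $p_0=1$ and $0<p_j\le1$ is a renewal sequence. In particular, there are random variables $Z_j\in\{0,1\}$ with
\begin{equation*}
\mathrm E[Z_i]=p_i,\qquad\mathrm E[Z_iZ_j]=p_ip_{j-i},\qquad\mathrm E[Z_iZ_jZ_n]=p_ip_{j-i}p_{n-j}\qquad(i\le j\le n).
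\end{equation*}
Take $h=S/n$ and $p_j=k(jh)/k(0)$. The two nonnegative quantities
\begin{equation*}
\frac{k(0)^2}{2}\,\mathrm E\,\Big|h\sum_{j=1}^n\phi(S-jh)Z_j\Big|^2,\qquad
\frac{k(0)^3}{2}\,\mathrm E\Big[Z_n\Big|\frac{z}{k(0)}+h\sum_{j=1}^n\phi(jh)Z_j\Big|^2\Big]
\end{equation*}
expand into Riemann sums. The limit $n\to\infty$ gives Eqs.~\eqref{R1} and~\eqref{R2}.

\section{The influence of the remote past}
\label{sec:loss}

Let $u$ be continuous on $(-\infty,T]$ and satisfy Eq.~\eqref{adm}. Suppose that it solves $Au=0$ on $(t_0,T)$ and that $u(T)=0$. Nothing else is assumed about $t<t_0$. We will prove that for $L>0$ and $T-t_0\ge L+1$,
\begin{equation}
\label{loss}
\|u\|_{H^1(T-L,T)}\le C_L\Big[k(T-t_0)|u(t_0)|+\int_{-\infty}^{t_0}k(T-w)|u(w)|\,dw\Big],
\end{equation}
where $C_L$ depends only on $\gamma$, $a$ and $L$. The past thus enters with no more weight than it has in the friction force itself.

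The decay rate $-\dot k/k$ lies between $\sigma$ and its initial value $\theta_0$. Since $\sigma$ belongs to the support of $\rho$, we have $\theta_0<\sigma+\epsilon$. Hence $e^{\theta_0r}[\nu(r)-k(r)]$ is integrable. For each $w\le t_0$ the function
\begin{equation}
\label{bridge}
m_w(t)=\frac{k(T-t)}{k(t-w)}
\end{equation}
is a weight, and it satisfies
\begin{equation}
\label{mgrow}
\sqrt{m_w(t)}\le C\sqrt{k(T-w)}\;e^{\theta_0(t-w)}.
\end{equation}
For $U\in H_0^1$, apply Eq.~\eqref{R2} on the interval $[w,T]$ to $\phi(t)=U(t)/k(t-w)$. The result is
\begin{equation}
\label{R2b}
\langle k*U+k(\cdot-w)z,\;m_wU\rangle\ge-\tfrac12k(T-w)|z|^2.
\end{equation}
With $z=0$, Eqs.~\eqref{coer} and~\eqref{R2b} and the Lax-Milgram theorem show that $A$ maps $H_0^1$ isomorphically onto its dual.

Consider first the effect of a single past instant $w\le t_0$. Let $U_w\in H_0^1$ solve $AU_w=-\nu(\cdot-w)z$ with $z=u(w)$. Pair this equation with $m_wU_w$. Equations~\eqref{coer} and~\eqref{R2b} control everything except the part $\nu-k$ of the source, and that part is bounded by means of Eqs.~\eqref{sob} and~\eqref{mgrow}. We find
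\begin{equation}
\label{quad}
\eta\|U_w\|_{m_w}^2\le Ck(T-w)|z|^2+C\sqrt{k(T-w)}\,|z|\,\|U_w\|_{m_w},
\end{equation}
and therefore $\|U_w\|_{m_w}^2\le Ck(T-w)|z|^2$. On $(T-L,T)$ the weight is at least $k(L)e^{-\theta_0L}/k(T-w)$. Consequently,
\begin{equation}
\label{point}
\|U_w\|_{H^1(T-L,T)}\le C_L\,k(T-w)|z|.
\end{equation}

Consider next the boundary value $z=u(t_0)$. Let $\ell$ solve $\ddot\ell=(c-a)\ell$ on $[t_0,t_0+1]$ with $\ell(t_0)=z$ and $\ell(t_0+1)=0$, and set $\ell=0$ elsewhere. Because $c-a\ge0$, this problem has a unique solution and $|\ell|$ is convex on the interval. Hence $|\ell|\le|z|$ and $|\dot\ell(t_0+1)|\le|z|$, where the derivative is taken from the left. These bounds hold however large $c$ may be. On $(t_0,T)$,
\begin{equation*}
A\ell=\dot\ell(t_0+1)\,\delta_{t_0+1}+(a-\gamma_0)\ell+(\nu-k)*\ell+k*\ell,
\end{equation*}
with $\delta_{t_0+1}$ the unit point mass at $t_0+1$.

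Let $W\in H_0^1$ solve $AW=-A\ell$, and pair this equation with $mW$, where $m=m_{t_0}$. By Eqs.~\eqref{sob} and~\eqref{mgrow}, each of the first three terms of $A\ell$ contributes at most $C\sqrt{k(T-t_0)}\,|z|\,\|W\|_m$ in absolute value. For the slow terms we apply Eq.~\eqref{R2}, with zero in place of $z$, to $(W+\ell)/k(t-t_0)$:
\begin{align*}
\langle k*(W+\ell),mW\rangle&\ge-\langle k*(W+\ell),m\ell\rangle\\
&\ge-Ck(T-t_0)|z|^2-C\sqrt{k(T-t_0)}\,|z|\,\|W\|_m .
\end{align*}
The second step involves only the interval $[t_0,t_0+1]$, on which $m$ is comparable to $k(T-t_0)$. Thus $W$ obeys Eq.~\eqref{quad}, and hence Eq.~\eqref{point}, with $w=t_0$.

Finally, linearity and the invertibility of $A$ give
\begin{equation*}
u=\ell+W+\int_{-\infty}^{t_0}U_w\,dw\qquad\text{on }(t_0,T).
\end{equation*}
The superposition is legitimate because, by Eq.~\eqref{adm}, the $L^1(t_0,T)$ norms of the sources $\nu(\cdot-w)u(w)$ are integrable in $w$. Since $\ell$ vanishes on $(T-L,T)$, Eq.~\eqref{loss} follows.

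\section{The phase spaces for anharmonic barriers with noise}
\label{sec:phase}

The noise is assumed to be locally square integrable, with
\begin{equation}
\label{noise}
\int_1^\infty\nc(r)|\xi(-r)|^2dr<\infty.
\end{equation}
Taking the expectation shows that this holds with probability one for any measurable stationary noise of finite variance. Thermal noise, whose correlation function is proportional to $\gamma(|t|)$, is included.

\begin{result}
\label{res:main}
Under conditions~\eqref{curv} and~\eqref{noise} the following hold for every $T$.

(a) For all $t_0<T$ and $q_0,q_T\in\mathbb R^d$, exactly one solution of the finite-time GLE has $q(t_0)=q_0$ and $q(T)=q_T$. Thus $(q_0,q_T)$ are global coordinates on $\Sigma(T)$.

(b) Exactly one history has $q(T)=q_T$, and the map $q\mapsto q(T)$ is a homeomorphism of $\mathcal M(T)$ onto $\mathbb R^d$.

(c) As $t_0\to-\infty$, the solution in (a) converges to the history in (b). If $q$ and $\tilde q$ in $\Sigma(T)$ have the same final position and $T-t_0\ge L+1$, then
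\begin{equation}
\label{thick}
\|q-\tilde q\|_{H^1(T-L,T)}\le C_L\,\gc(T-t_0)\,|q(t_0)-\tilde q(t_0)|.
\end{equation}
The constant depends only on $\gamma$, $a$ and $L$.
\end{result}

We begin with uniqueness in (b). Let $u$ be the difference of two histories with the same final position. By Eq.~\eqref{adm} and $k\le\nc$, the function $k(T-w)|u(w)|$ is integrable. It therefore tends to zero along some sequence $w=t_0\to-\infty$. Along this sequence the right side of Eq.~\eqref{loss} tends to zero. Since $L$ is arbitrary, $u=0$.

Equation~\eqref{thick} also follows from Eq.~\eqref{loss}. In this case $u$ is constant before $t_0$, and we use $k\le(\sigma+\epsilon)\gc$ and $\int_t^\infty k\le\gc(t)$.

To construct the solutions, put $\kappa=\max(\sigma-\epsilon,0)$ and take the weight
\begin{equation*}
m(t)=e^{-\kappa(T-t)}k(T-t),
\end{equation*}
which does not depend on $t_0$. The kernel $e^{\kappa t}k(t)$ is nonincreasing, log-convex and integrable. Applying Eq.~\eqref{R1} to this kernel and to $\phi=e^{\kappa t}U$ shows that $\langle k*U,mU\rangle\ge0$ for all $U\in H_0^1$.

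Choose a smooth path $b$ with $b=q_0$ for $t\le t_0$ and $b(T)=q_T$. Write $q=b+U$ with $U\in H_0^1$. The finite-time GLE becomes
\begin{equation*}
\mathcal N(U)\equiv-\ddot q-\gamma_0q+\nu*q+f(t,q)+\xi=0.
\end{equation*}
The map $m\mathcal N$ from $H_0^1$ to its dual is continuous, because convergence in $H_0^1$ implies uniform convergence. By Eq.~\eqref{coer} it is strongly monotone:
\begin{equation}
\label{mono}
\langle\mathcal N(U)-\mathcal N(\tilde U),\,m(U-\tilde U)\rangle\ge\eta\|U-\tilde U\|_m^2.
\end{equation}
By the Minty-Browder theorem \cite{Zeidler90}, a continuous strongly monotone map from a Hilbert space to its dual is bijective. This proves (a).

For $t_0\le T-1$ we can use one fixed path $b$ that equals $q_0$ before $T-1$. On that half-line $\mathcal N(0)=f(t,q_0)+\xi$. Setting $\tilde U=0$ in Eq.~\eqref{mono} gives
\begin{equation}
\label{apriori}
\eta^2\|U\|_m^2\le\int_{-\infty}^Tm\,|\mathcal N(0)|^2dt.
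\end{equation}
The right side is finite by Eq.~\eqref{noise}, and it is independent of $t_0$. By the Arzel\`a-Ascoli theorem, every sequence $t_0\to-\infty$ has a subsequence along which $U$ converges locally uniformly.

The remote past contributes uniformly little to the friction. Indeed, $|\nu(t-w)|\le C_Lk(T-w)$ for $t\in[T-L,T]$ and $w\le T-L-1$, and the Cauchy-Schwarz inequality gives
\begin{equation*}
\int_{-\infty}^{T-R}k(T-w)|U(w)|\,dw\le\|U\|_m\Big(\int_R^\infty e^{\kappa r}k(r)\,dr\Big)^{1/2},
\end{equation*}
which tends to zero as $R\to\infty$, uniformly in $t_0$. The limit therefore satisfies Eq.~\eqref{adm}, and $\nu*q$ converges locally uniformly. By the GLE the same is true of $\ddot q-\xi$, and hence of $\dot q$. The limit is thus a history that ends at $q_T$. Since there is only one such history, the whole family converges. This proves (c) and the existence in (b).

With $q_0=0$, the bound~\eqref{apriori} can be made uniform for $q_T$ in a bounded set, and it is inherited by the limiting histories. The same compactness and uniqueness argument then shows that the history depends continuously on $q_T$. This completes the proof.

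Let $P(T,q_T)$ be the final velocity of the history that ends at $q_T$. Every history remains a history when it is cut off at an earlier time. Every solution of the infinite-time GLE therefore satisfies the first-order equation
\begin{equation}
\label{first}
\dot q=P(t,q),
\end{equation}
where $P(t,\cdot)$ is continuous and depends only on the potential and the noise up to time $t$. This reduction is exact and does not involve an overdamped limit. For $d=1$, Eq.~\eqref{thick} says that the finite-time phase plane, observed through the recent motion of the system, is a band about the curve~\eqref{first}. The coordinate across the band is the initial position, and it is compressed by a factor of at most a constant times $\gc(T-t_0)$.

\section{Optimality of the threshold and of the rate}
\label{sec:sharp}

\begin{result}
\label{res:sharp}
(a) Let $d\ge2$. For every kernel~\eqref{kernel} and every $a<a_*$, there is a time-periodic quadratic potential with $-\nabla^2V\ge a$ for which the map $q\mapsto q(T)$ from $\mathcal M(T)$ to $\mathbb R^d$ is not bijective.

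(b) Let $d=1$, $g=0$ and $0<a<\gamma_0$. For the kernel $\gamma(t/\tau)$ with sufficiently large $\tau$, there are a static potential with $-V''\ge a$ and a bounded force $\xi$ for which two different histories end at the same position.

(c) Let $d=1$, $g=0$ and $\int_0^\infty\gamma\,dt=\infty$. Even for a parabolic barrier, the factor $\gamma(T-t_0)$ in Eq.~\eqref{thick} cannot be replaced by one that is $o(\gamma(T-t_0))$.
\end{result}

By Eq.~\eqref{astar}, the threshold for the kernel in (b) is at most $\gamma_0+\sigma^2/\tau^2$. In one dimension, condition~\eqref{curv} is therefore asymptotically optimal as $\tau\to\infty$.

For (a) it suffices to take $d=2$, since further coordinates can be left uncoupled. Choose $\omega\ne0$ with $\re\Phi(-\sigma+i\omega)>a$. Let $J$ be the rotation by a right angle, put $\xi=0$, and take
\begin{equation*}
f(t,q)=e^{\omega Jt}\operatorname{diag}(a,a')\,e^{-\omega Jt}q,\qquad a'>a.
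\end{equation*}
In the rotating frame the GLE is autonomous. Its characteristic matrix is $\Phi(s+\omega J)-\operatorname{diag}(a,a')$, and for real $s$ its determinant is
\begin{equation*}
D(s)=[\re\Phi(s+i\omega)-a][\re\Phi(s+i\omega)-a']+[\im\Phi(s+i\omega)]^2.
\end{equation*}
For large $a'$ we have $D(-\sigma)<0$, whereas $D(s)\to+\infty$ as $s\to\infty$. Thus $D$ has an odd number of zeros in $(-\sigma,\infty)$, counted with multiplicity.

If the linear map $q\mapsto q(T)$ were bijective, the histories would form a two-dimensional space. In the rotating frame this space is invariant under time shifts, so it consists of exponential polynomials. Nonreal exponents occur in conjugate pairs and contribute an even dimension. A real exponent must satisfy $s\ge-\sigma$ by Eq.~\eqref{adm}, and it must be a zero of $D$. Each of these zeros contributes exactly its multiplicity. To see this, note that the diagonal entries of the characteristic matrix differ by $a'-a$, so one of them is nonzero, and eliminating the corresponding component leaves a scalar equation with symbol $D$. The total dimension is odd, a contradiction.

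For (b), let $G$ solve the noiseless finite-time GLE with $f=aq$, $t_0=0$, $G(0)=0$ and $\dot G(0)=1$. As $\tau\to\infty$, it converges on bounded intervals to the oscillating solution of $\ddot G=(a-\gamma_0)G$. For large $\tau$ we therefore have $G(t_1)<0$ at some $t_1>0$. Choose $t_2\in(0,t_1)$ so that $G\ge0$ on $[0,t_2]$ and $G<0$ on $[t_1-t_2,t_1]$. Let $\psi\ge0$ be a smooth bump supported in $(0,t_2)$, so large that
\begin{equation*}
u=e^{\lambda t}+G*\psi
\end{equation*}
is negative at $t_1$. This function is positive on the support of $\psi$. It solves Eq.~\eqref{Adef} with $c=a+\psi/u\ge a$ there and $c=a$ elsewhere.

Now take $f(q)=aq+\max(q,0)^2$. Put $q_1=(c-a)/2-\psi_1$, where $\psi_1\ge0$ is smooth, equal to one for $t\le-1$, and zero for $t\ge0$. Then $f'(q_1)=c$. Define the bounded force $\xi$ so that $q_1$ solves Eq.~\eqref{inf}. For small $h>0$, the function $q_2=q_1+he^{\lambda t}$ solves the same equation for $t\le-1$, because $f$ is linear for negative $q$. Continue $q_2$ forward in time. As $h\to0$, the quotient $(q_2-q_1)/h$ converges uniformly on $[-1,t_1]$ to the solution $u$ of the linearized equation. Hence $q_2-q_1$ changes sign, and the two histories have the same position at some time $T$.

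For (c), note that $\sigma=0$. Put $t_0=0$ and $\xi=0$, and let $u$ be the finite-time solution with $u(0)=1$ and $\dot u(0)=v$. Then $\dot u-\lambda u=\phi_0+v\phi_1$, where
\begin{equation*}
\hat\phi_0(s)=\frac{a-\lambda[s+\hat\gamma(s)]}{\Phi(s)-a},\qquad
\hat\phi_1(s)=\frac{s-\lambda}{\Phi(s)-a}.
\end{equation*}
By Section~\ref{sec:lin}, both transforms are analytic for $\re s>0$, and they are $O(1/s)$ at infinity. The Paley-Wiener theorem shows that $e^{-\beta t}\phi_j$ is square integrable for every $\beta>0$. The condition $u(T)=0$ reads $1+\int_0^Te^{-\lambda t}(\phi_0+v\phi_1)\,dt=0$. Since $\hat\phi_1(\lambda)\ne0$, its solution $v_T$ converges exponentially fast to a limit $v_\infty$.

Suppose that these solutions satisfied $\|u\|_{H^1(T-L,T)}=o(\gamma(T))$. As $\gamma$ decays more slowly than any exponential, $\phi=\phi_0+v_\infty\phi_1$ would then satisfy $\|\phi\|_{L^2(T-L,T)}=o(\gamma(T))$. Because $\gamma$ is not integrable, this would give $\hat\phi(s)=o(\hat\gamma(s))$ as $s\downarrow0$. The explicit transforms give instead $\hat\phi(s)/\hat\gamma(s)\to\lambda/a\neq0$. This proves (c).

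\section{Examples: Exponential and power-law friction}
\label{sec:ex}

The kernel $\gamma(t)=(\Gamma/\tau)e^{-t/\tau}$ has $\sigma=1/\tau$ and $\gamma_0=\Gamma/\tau$. Its Grote-Hynes equation is the cubic $(s^2-\omb^2)(s+\sigma)+\gamma_0s=0$, with roots $\lambda$, $s_1$ and $s_2$. The sum of the roots and the value of the cubic at $-\sigma$ give
\begin{equation*}
(s_1+\sigma)+(s_2+\sigma)=\sigma-\lambda,\qquad
(s_1+\sigma)(s_2+\sigma)=\frac{\gamma_0\sigma}{\sigma+\lambda}>0.
\end{equation*}
Both bath modes therefore satisfy Eq.~\eqref{modes} if $\lambda<\sigma$, and neither does otherwise. Since $\Phi(\sigma)=\sigma^2+\gamma_0/2$,
\begin{equation}
N=\begin{cases}3&\text{if }\omb^2\tau^2<1+\Gamma\tau/2,\\ 1&\text{if }\omb^2\tau^2\ge1+\Gamma\tau/2.\end{cases}
\end{equation}

The description in Ref.~\cite{Bartsch09} is correct in the first regime. In the second, the three differential equations of the extended phase space can still be solved backwards in time from any point. Off the unstable line, however, the solution grows so quickly that the integral defining the auxiliary coordinate diverges. The extended space remains valid for propagating a given state forward, but most of its points are not the end of any history.

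Both regimes occur among the examples of Ref.~\cite{Bartsch09}, which have $\Gamma=0.8\,\omb$. For $\omb\tau=0.2$ the dimension is three, and for $\omb\tau=2$ it is one. In the latter case Eq.~\eqref{astar} gives $a_*=(1+\Gamma\tau)/\tau^2=0.65\,\omb^2$. The phase space thus remains a curve, for almost every realization of thermal noise, on any barrier whose curvature $-V''$ has an infimum above this value. This includes $V=-\omb^2q^2/2-c_4q^4$ with arbitrarily large $c_4>0$.

For a power law $\gamma_0(1+t/\tau)^{-\alpha}$ with any $\alpha>0$, or for a stretched exponential, Result~\ref{res:lin} gives $N=1$ at every barrier frequency. The extended phase space for these kernels is infinite-dimensional. Result~\ref{res:main} applies whenever $a>\gamma_0$, that is, whenever the barrier is steep enough to overcome the cage formed by a frozen solvent. Often much less is needed. For $g=0$ and $\sigma=0$,
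\begin{equation*}
\re\Phi(i\omega)=\omega^2\Big[\int\frac{\rho(dx)}{x^2+\omega^2}-1\Big],
\end{equation*}
so that $a_*=0$ if $\int x^{-2}\rho(dx)=\int_0^\infty t\gamma(t)\,dt\le1$. Every uniformly concave barrier is then covered.

The threshold can even be negative. For $\gamma(t)=e^{-t}+80e^{-11t}$ one finds $\re\Phi(-1+i\omega)=82-\omega^2-8800/(100+\omega^2)$, and hence $a_*=-6$. For this kernel Result~\ref{res:main} also holds for double wells and periodic potentials with $\sup V''<6$.

\section{Concluding remarks}

The preparation of a system affects its phase space for all time, as was argued in Ref.~\cite{Bartsch09}, but an infinite past need not add freedom. The requirement that the GLE has always held can fix every variable except the position. Above the threshold $a_*$ this happens for arbitrarily strong anharmonicity and almost every realization of the noise. A system prepared at a finite time retains $d$ further coordinates. Their effect on its present motion fades at least as fast as the friction kernel, and for nonintegrable completely monotone kernels this rate cannot be improved.

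Some questions are left open. For a fixed kernel in one dimension, condition~\eqref{curv} has only been shown to be sufficient, and the exact threshold may be lower. The phase space of an anharmonic system below the threshold has not been classified. Finally, the analysis does not cover anisotropic friction, or kernels that are unbounded at $t=0$, have an oscillating tail, or decay faster than every exponential.

\end{document}
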